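\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bone}{\mathds{1}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Greedy lattice surfaces with heavy-tailed weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $d$-dimensional surfaces in $\Z^{d+n}$ that collect i.i.d.\ nonnegative
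weights, subject to a Lipschitz constraint or to a gradient energy with exponent
$q\ge1$. For all $d\ge2$, $n\ge1$ and $q$ we find the necessary and sufficient
condition on the weights under which the optimal value grows like the volume.
For Lipschitz surfaces with $d\ge3$ it is a finite moment of order $1+n/d$,
although the corresponding statement for planar paths is known to be false.
For $d=2$ it is an integral test that is not equivalent to any moment condition.
We also determine the growth rate of the Lipschitz optimum at the critical tail.

\medskip
\emph{MSC2020 subject classifications:} Primary: 60K35; 82B44; secondary: 60F15, 60G70.
\end{abstract}

\section{Introduction}\label{sect:intro}

Let $d\ge2$ and $n\ge1$, and let $\xi(x,y)$, $(x,y)\in\Z^d\times\Z^n$, be
independent copies of a random variable $\xi\ge0$. Put
$\Lambda_L=\{0,\dots,L-1\}^d$, and let $\Phi_L$ be the set of \emph{surfaces}
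$\phi:\Z^d\to\Z^n$ that vanish outside $\{1,\dots,L-1\}^d$. The weight and the
energy of a surface are
\[
S_L(\phi)=\sum_{x\in\Lambda_L}\xi(x,\phi(x)),\qquad
\en_q(\phi)=\sum_{x\in\Z^d}\sum_{i=1}^d|\partial_i\phi(x)|^q,
\]
where $\partial_i\phi(x)=\phi(x+e_i)-\phi(x)$ and $|\cdot|$ is the maximum norm.
For $1\le q<\infty$ and $J>0$ we consider
\begin{equation}\label{eq:GW}
G_L=\sup_{\phi\in\Phi_L}\bigl(S_L(\phi)-J\en_q(\phi)\bigr),\qquad
W_L=\max\bigl\{S_L(\phi):\phi\in\Phi_L,\ |\partial_i\phi|\le1\text{ for all }i\bigr\}.
\end{equation}
Thus $-G_L$ is the ground state energy of an elastic manifold in a random
potential. The solid-on-solid model has $q=1$, and the discrete Gaussian model
has $q=2$. We regard the Lipschitz problem $W_L$ as the case $q=\infty$. Our
question is for which laws of $\xi$ these quantities are of order $L^d$.

For paths and lattice animals in $\Z^D$ this question goes back to Cox,
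Gandolfi, Griffin and Kesten \cite{CGGK,GK}. They showed that
$\E\xi^D<\infty$ is necessary for linear growth and that an additional
logarithmic factor is enough. Martin \cite{M02,M04} improved the sufficient
condition to $\int_0^\infty\p(\xi>t)^{1/D}\,\dd t<\infty$. Ganguly, Ginsburg and
Nam \cite{GGN} proved that for planar last passage percolation the moment
condition alone does not suffice, because a path can profit from many scales at once.

For surfaces, the work known to us concerns bounded or light-tailed
environments. This includes Lipschitz percolation \cite{DDGHS}, the number of
random points on a regular surface \cite{ADHT}, the width of random orders
\cite{Winkler,Brightwell}, and elastic interfaces \cite{BK,DEHP}. If one carries
the arguments for paths over to $W_L$, using counting bounds like those of
\cite{ADHT}, one finds that
\begin{equation}\label{eq:gap}
\E\xi^{1+n/d}<\infty\ \text{ is necessary},\qquad
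\int_0^\infty\p(\xi>t)^{d/(d+n)}\,\dd t<\infty\ \text{ is sufficient}.
\end{equation}
We have not found the problem of closing this gap for surfaces stated
separately in print, nor a sharp condition for any $d\ge2$. Here we solve it for
all the models in \eqref{eq:GW}. The case $d=1$ is not treated.

The main step, in Section~\ref{sect:upper}, is a bound on the number of rare
sites that a surface can visit. It holds for all surfaces simultaneously and can
be summed over the sizes of the weights without loss. Section~\ref{sect:lower}
gives matching lower bounds. In Section~\ref{sect:lip} we determine the
Lipschitz growth constant up to bounded factors and treat the critical tail and
antichains. Section~\ref{sect:proofs} contains the proofs.

We now state the criterion. Write
\[
p=1+\frac{n}{q\wedge d},\qquad \psi(t)=t^p\,\p(\xi>t),\qquad
\gamma=\sup_{L}\frac{\E G_L}{L^d},\qquad g=\sup_L\frac{\E W_L}{L^d}.
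\]

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $n\ge1$.

(i) As $L\to\infty$, almost surely, $G_L/L^d\to\gamma$ and $W_L/L^d\to g$ in $[0,\infty]$.

(ii) For every $1\le q<\infty$ and $J>0$, we have $\gamma<\infty$ if and only if
\begin{equation}\label{eq:C}
\begin{cases}
\E\,\xi^{1+n/q}<\infty&\text{if }q<d,\\[3pt]
\E\bigl[\xi^{1+n/d}\log^{\,n(1-1/d)}(e+\xi)\bigr]<\infty&\text{if }q=d,\\[3pt]
\E\,\xi^{1+n/d}<\infty&\text{if }q>d\ge3,\\[3pt]
\displaystyle\int_0^\infty\psi(t)\log^{n/2}\Bigl(e+\frac1{\psi(t)}\Bigr)\frac{\dd t}{t}<\infty&\text{if }q>d=2.
\end{cases}
\end{equation}
The last integrand is zero where $\psi(t)=0$.

(iii) We have $g<\infty$ if and only if \eqref{eq:C} holds with $q=\infty$.
\end{theorem}

\begin{remark}
The same criterion decides whether the free energy is of order $L^d$. Indeed,
let $Z_L=\sum_{\phi\in\Phi_L}\exp\{\beta(S_L(\phi)-J\en_q(\phi))\}$ with
$\beta>0$. Since $\partial_1\phi$ determines $\phi$,
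\[
\beta G_L(J)\le\log Z_L\le\beta G_L(J/2)+L^d\log\sum_{y\in\Z^n}e^{-\beta J|y|^q/2}.
\]
\end{remark}

Unless stated otherwise, $c,C,C_1,\dots$ denote positive constants that depend
only on $d$, $n$ and $q$.

\section{Upper bounds}\label{sect:upper}

We first write \eqref{eq:C} as a series. For an integer $k\ge1$ and $\rho>0$ let
\begin{equation}\label{eq:m}
m_k(\rho)=\begin{cases}
k+1&\text{if }q=d,\\
\log\bigl(e+(2^{kp}\rho)^{-1}\bigr)&\text{if }q>d=2,\\
1&\text{otherwise},
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:hT}
h_k(\rho)=\bigl(2^km_k(\rho)^{d-1}\bigr)^{1/(q\wedge d)},\qquad
T_k(\rho)=2^k\rho\,h_k(\rho)^n,\qquad T_k(0)=0.
\end{equation}
Suppose that weights of size $2^k$ have density $\rho$. Then $h_k$ is the height
up to which one such weight pays for the bump needed to reach it, and $T_k$ is
the resulting gain per unit volume.

For $q>d$ we have $T_k(\rho)=\Theta(2^{kp}\rho)$, where $\Theta(v)=v$ if $d\ge3$
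and $\Theta(v)=v\log^{n/2}(e+1/v)$ if $d=2$. In this case \eqref{eq:C} says that
\[
\I(\xi)=\int_0^\infty\Theta\bigl(t^p\,\p(\xi>t)\bigr)\frac{\dd t}{t}
\]
is finite. The function $\Theta(v)/v$ is nonincreasing, and
$\log(e+1/(av))\le(1+\log(1/a))\log(e+1/v)$ for $a\le1$. Therefore
\begin{equation}\label{eq:Theta}
\Theta\Bigl(\sum_jv_j\Bigr)\le\sum_j\Theta(v_j),\qquad
a\,\Theta(v)\le\Theta(av)\le Ca^{1/2}\,\Theta(v),\quad 0<a\le1.
\end{equation}
Put $\bar\rho_k=\p(\xi>2^k)$ and $\rho_k=\p(2^k<\xi\le2^{k+1})$.

\begin{lemma}\label{lem:series}
Condition \eqref{eq:C} is invariant under $\xi\mapsto\lambda\xi$, $\lambda>0$.
It is equivalent to each of $\sum_kT_k(\bar\rho_k)<\infty$ and
$\sum_kT_k(\rho_k)<\infty$. If $q>d$, then for all $K\ge1$,
\begin{equation}\label{eq:series}
\sum_{k\ge1}T_k(\bar\rho_k)\le C\,\I(\xi),\qquad
\int_{2^K}^\infty\Theta(\psi(t))\frac{\dd t}t\le C\sum_{k\ge K}T_k(\rho_k).
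\end{equation}
\end{lemma}

Next we describe a surface by affine approximations. Let $L$ be a power of two.
A \emph{dyadic cube} is a set $Q=sz+\Lambda_s\subseteq\Lambda_L$, where
$z\in\Z^d$ and the side $s=s_Q$ is a power of two. Write $\hat Q$ for its parent,
$c_Q$ for its center, $\langle f\rangle_Q$ for the average of $f$ over $Q$, and
$\|f\|_Q=\max_{x\in Q}|f(x)|$. For $\phi\in\Phi_L$ define
\[
A_Q(x)=\langle\phi\rangle_Q+\sum_{i=1}^d\langle\partial_i\phi\rangle_Q\,(x-c_Q)_i,
\qquad b_Q=\|A_Q-A_{\hat Q}\|_Q,
\]
with $A_{\hat Q}=0$ for $Q=\Lambda_L$. Note that $A_{\{x\}}(x)=\phi(x)$. The next
lemma is a discrete form of an inequality of Dorronsoro \cite{Dor}. We give a direct proof.

\begin{lemma}\label{lem:affine}
Let $1\le q<\infty$. For each $s$ we have
$\sum_{Q:\,s_Q=s}b_Q^q\,s^{d-q}\le C\en_q(\phi)$. If $q\ge2$, then also
$\sum_Qb_Q^q\,s_Q^{d-q}\le C\en_q(\phi)$, where the sum is over all dyadic cubes.
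\end{lemma}

The following counting bound is the probabilistic core of the paper. Its proof
uses an adaptive piecewise affine approximation, in the spirit of
\cite{BS,CDDD}. Let $\pi(t)=\min(t,\sqrt t)$.

\begin{lemma}\label{lem:count}
Let $\kappa,h\ge1$ and $\rho>0$, and let $1\le\ell\le L$ be powers of two with
$\rho h^n\ell^d\le1$. Suppose that the sites of $\Z^d\times\Z^n$ are open
independently, each with probability at most $\rho$. For $s=1,2,4,\dots,L$ let
$\eps(s)\in[0,h]$ satisfy $\sum_{s<\ell}\eps(s)\le\kappa h$. Then there is a random
variable $X\ge0$ with $\E X\le C(L/\ell)^d$ such that, for all $\phi\in\Phi_L$,
\begin{equation}\label{eq:count}
\#\{x\in\Lambda_L:(x,\phi(x))\text{ is open}\}
\le X+C\sum_Q\pi(b_Q/h)\,\bone\{b_Q>\eps(s_Q)\}.
\end{equation}
Here $C$ depends only on $d$, $n$ and $\kappa$.
\end{lemma}

We apply this to each set $\{\xi>2^k\}$. Because of the indicator in
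\eqref{eq:count}, the contributions of a single cube form a geometric series in
$k$. The energy is therefore spent only once, as in Maz'ya's strong capacitary
inequality \cite{Mazya}.

\begin{theorem}\label{thm:upper}
Let $1\le q<\infty$. There is $J_0=J_0(d,n,q)$ such that \eqref{eq:C} implies
$\gamma<\infty$ for $J=J_0$. If $q>d$ and $\I(\xi)\le1$, then $\gamma\le C$ for $J=J_0$.
\end{theorem}

\section{Lower bounds}\label{sect:lower}

For $q\le d$ it is enough to use flat surfaces with isolated bumps, each of which
reaches one large weight. For Lipschitz surfaces with $d=2$ the efficient bumps
have a logarithmic profile and are too wide to be kept disjoint. We place them on
top of one another and then restore the constraint by Lipschitz truncation
\cite{AF,Haj}. This second construction works for all $d\ge2$.

\begin{theorem}\label{thm:lower}
(i) Let $1\le q\le d$. There is $J_1=J_1(d,n,q)>0$ such that $\gamma=\infty$ for
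$J=J_1$ whenever \eqref{eq:C} fails.

(ii) Let $q=\infty$. If $\xi\le U$ for some constant $U\ge1$ and $\I(\xi)\ge1$, then
$\E W_L\ge cL^d$ for all $L\ge6U$.
\end{theorem}

\section{Lipschitz surfaces}\label{sect:lip}

In this section $q=\infty$, so that $p=1+n/d$. Define
\[
\|\xi\|=\inf\{\lambda>0:\I(\xi/\lambda)\le1\}.
\]
For $d\ge3$ this equals $(\E\xi^p/p)^{1/p}$. By \eqref{eq:Theta}, $\|\xi\|<\infty$
if and only if $\I(\xi)<\infty$.

\begin{theorem}\label{thm:norm}
For every law of $\xi$ we have $c\|\xi\|\le g\le C\|\xi\|$.
\end{theorem}

\begin{example}\label{ex:loglog}
Let $\p(\xi>t)\asymp t^{-p}(\log t)^{-1}(\log\log t)^{-b}$ as $t\to\infty$. The
integral in \eqref{eq:gap} diverges for every $b$. For $d\ge3$ we have $g<\infty$
if and only if $b>1$. For $d=2$ we have $g<\infty$ if and only if $b>1+n/2$.
\end{example}

\begin{remark}
For $d=2$ there is no nondecreasing $F:[0,\infty)\to[0,\infty)$ for which
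$g<\infty$ is equivalent to $\E F(\xi)<\infty$. If $F(t)=O(t^p)$ at infinity,
this is shown by Example~\ref{ex:loglog} with $1<b\le1+n/2$. Otherwise choose
$1\le t_1<t_2<\cdots$ with $F(t_j)\ge2^jt_j^p$. Let $\xi=t_j$ with probability
$2^{-j}t_j^{-p}$, and put the remaining mass at zero. Then $\E F(\xi)=\infty$,
while \eqref{eq:Theta} gives $\I(\xi)\le C\sum_j\Theta(2^{-j})<\infty$.
\end{remark}

At the critical tail the two cases differ by a power of $\log\log L$.

\begin{theorem}\label{thm:critical}
Assume that $\p(\xi>t)\asymp t^{-p}$ for $t\ge1$, and let
\[
\lambda_L=\begin{cases}
(\log L)^{d/(d+n)}&\text{if }d\ge3,\\
(\log L)^{2/(n+2)}(\log\log L)^{n/(n+2)}&\text{if }d=2.
\end{cases}
\]
Then $\E W_L\asymp L^d\lambda_L$ as $L\to\infty$, and
$\liminf_{L\to\infty}W_L/(L^d\lambda_L)>0$ almost surely.
\end{theorem}

Last passage percolation asks for the heaviest chain in the coordinatewise
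order. Our results give the answer for the heaviest antichain.

\begin{corollary}\label{cor:anti}
Let $n=1$, attach independent copies of $\xi$ to the points of
$\{1,\dots,L\}^{d+1}$, and let $V_L$ be the largest weight of an antichain. Then
$c\|\xi\|\le\sup_LL^{-d}\,\E V_L\le C\|\xi\|$. In particular, for $d\ge3$ we have
$\E V_L=O(L^d)$ if and only if $\E\xi^{1+1/d}<\infty$.
\end{corollary}

\section{Proofs}\label{sect:proofs}

\subsection{Proofs for Section \ref{sect:intro}}

Part (i) of Theorem~\ref{thm:main} is proved directly and is used in the later
subsections. Parts (ii) and (iii) are deduced from the results of
Sections~\ref{sect:upper}--\ref{sect:lip} and are not used again.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) For a box $R=\prod_i\{a_i,\dots,b_i-1\}$ define $G(R)$ as in \eqref{eq:GW},
using surfaces that vanish outside $\prod_i\{a_i+1,\dots,b_i-1\}$. Suppose that
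$R$ is partitioned into boxes. Surfaces belonging to different parts have
disjoint supports that are joined by no edge, so their weights and energies add.
Hence $G(\cdot)$ is a nonnegative, stationary, superadditive process, and its
values on disjoint boxes are independent. In particular,
\begin{equation}\label{eq:tile}
\E G_L\ge\lfloor L/L'\rfloor^d\,\E G_{L'},
\end{equation}
so $\E G_L/L^d\to\gamma$. The strong law of large numbers, applied to tiles of a
fixed side, gives $\liminf G_L/L^d\ge\gamma$ almost surely.

If $\gamma<\infty$, tiling also gives $\E G(R)\le\gamma|R|$ for all boxes. The
theorem of Akcoglu and Krengel \cite{AK} states that for a stationary
superadditive process with $\sup_R\E G(R)/|R|<\infty$, the ratio
$G(\Lambda_L)/L^d$ converges almost surely. By Fatou's lemma the limit has mean
at most $\gamma$, so it equals $\gamma$. All of this applies equally to $W_L$.

(ii), (iii) Part (iii) is contained in Theorem~\ref{thm:norm}. For (ii), note that
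$G_L(\xi,J)=(J/J')\,G_L(J'\xi/J,J')$ and that \eqref{eq:C} is invariant under
scaling. It is therefore enough to prove each implication for one value of $J$.
Sufficiency is Theorem~\ref{thm:upper}. Necessity for $q\le d$ is
Theorem~\ref{thm:lower} (i). For $q>d$ it follows from (iii), because
\begin{equation}\label{eq:GvsW}
G_L\ge W_L-dJL^d.\qedhere
\end{equation}
\end{proof}

\subsection{Proofs for Section \ref{sect:upper}}

\begin{proof}[Proof of Lemma \ref{lem:series}]
For $q\le d$ we have $T_k(\rho)=2^{kp}\rho\,m_k^{n(1-1/d)}$, where $m_k$ does not
depend on $\rho$, and the assertions follow from Fubini's theorem.

Let $q>d$. For $2^{k-1}\le t\le2^k$ we have $2^{kp}\bar\rho_k\le2^p\psi(t)$, so
$T_k(\bar\rho_k)\le C\Theta(\psi(t))$ by \eqref{eq:Theta}. For
$2^k\le t\le2^{k+1}$ we have $\psi(t)\le2^p\sum_{j\ge k}2^{-(j-k)p}\,2^{jp}\rho_j$, so
\[
\Theta(\psi(t))\le C\sum_{j\ge k}2^{-(j-k)p/2}\,T_j(\rho_j).
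\]
Integrating and summing over $k$ gives \eqref{eq:series}. The equivalences
follow, since $T_k(\rho_k)\le CT_k(\bar\rho_k)$ and $\psi(t)\le t^p$. Finally,
\begin{equation}\label{eq:scaleI}
\I(\xi/\lambda)=\int_0^\infty\Theta\bigl(\lambda^{-p}\psi(t)\bigr)\frac{\dd t}t,
\end{equation}
and invariance under scaling follows from \eqref{eq:Theta}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:affine}]
For $Q=\Lambda_L$ the averages of $\partial_i\phi$ vanish, and
$b_Q=|\langle\phi\rangle_Q|\le L^{1-d}\sum_x|\partial_1\phi(x)|$. Thus
$b_Q^qL^{d-q}\le\en_q(\phi)$.

Let $E_j$ be the operator that averages over the dyadic cubes of side $2^j$, and
put $\Delta_j=(E_j-E_{j+1})\nabla\phi$ for $2^j<L$. Fix $Q$ with side $s=2^a<L$,
and let $v=\phi-A_{\hat Q}$. The affine map $A_Q-A_{\hat Q}$ has gradient
$\Delta_a|_Q$ and has mean $\langle v\rangle_Q$ on $Q$. Since
$\langle v\rangle_{\hat Q}=0$, this mean is at most $d$ times the largest of the
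differences $|\langle v\rangle_{R'}-\langle v\rangle_R|$, where $R$ and
$R'=R+se_i$ are children of $\hat Q$. Now
\[
\langle v\rangle_{R'}-\langle v\rangle_R=s^{-d}\sum_{z\in R\cup R'}\omega(z)\,\partial_iv(z),
\qquad\omega(z)=\#\{0\le t<s:z-te_i\in R\},
\]
and $\nabla v=\sum_{j\le a}\Delta_j$ on $\hat Q$. For $j<a$, on each dyadic cube of
side $2^{j+1}$ in $R\cup R'$, the function $\Delta_j$ has mean zero and $\omega$
oscillates by at most $2^{j+1}$. For $j=a$ we use $0\le\omega\le2^a$. This gives
\[
b_Q\le Cs^{-d}\sum_{j\le a}2^j\sum_{z\in\hat Q}|\Delta_j(z)|.
\]
By Jensen's inequality and summation over the cubes of side $s$,
\[
\sum_{Q:\,s_Q=s}b_Q^q\,s^{d-q}\le C\sum_{j\le a}2^{j-a}\|\Delta_j\|_q^q.
\]
The first claim follows from $\|\Delta_j\|_q\le2\|\nabla\phi\|_q$. For $q\ge2$ we
have $\sum_j\|\Delta_j\|_q^q\le C\|\nabla\phi\|_q^q$, by Riesz--Thorin
interpolation between orthogonality at $q=2$ and the trivial bound at $q=\infty$.
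Summing over $a$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Constants may depend on $\kappa$ in this proof. Let $\nu=(L/\ell)^d$. Call a dyadic
cube \emph{large} if its side is at least $\ell$, and \emph{small} otherwise.
There are at most $2\nu$ large cubes.

The restrictions to $Q$ of affine maps $\R^d\to\R^n$ form a space of dimension at
most $(d+1)n$, normed by $\|\cdot\|_Q$. Let $\mathcal A_Q$ be a maximal
$h$-separated subset of this space. A ball of radius $th$ contains at most
$(2t+1)^{(d+1)n}$ of its elements. Hence, for every affine $B'$,
\begin{equation}\label{eq:net}
\sum_{B\in\mathcal A_Q}\exp\Bigl\{-\sqrt{\|B-B'\|_Q/h}\Bigr\}\le C_1.
\end{equation}
Put $H=3\cdot2^{2^d}$ and fix an integer $N_0\ge1$ with $2^{dN_0}\ge2H$.

\emph{Step 1: a union bound.} A \emph{scheme} consists of the following data.
\begin{itemize}
\item A family $\mathcal H$ of dyadic cubes of side at most $\ell$, with an
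integer $N_Q\ge N_0$ for each $Q\in\mathcal H$. We write $\mathcal T$ for the family
of all cubes that are large or contain a member of $\mathcal H$.
\item A family $\mathcal M\subseteq\mathcal T$ that includes $\mathcal H$ and all
large cubes, with a map $B_Q\in\mathcal A_Q$ for each $Q\in\mathcal M$.
\end{itemize}
For $Q\in\mathcal M$ let $Q^+$ be the smallest member of $\mathcal M$ that strictly
contains $Q$, with $B_{Q^+}=0$ for $Q=\Lambda_L$. The scheme is \emph{realized} if
there are pairwise disjoint sets $O_Q$, $Q\in\mathcal H$, of open sites with
\[
|O_Q|=N_Q,\qquad O_Q\subseteq\{(x,y)\in Q\times\Z^n:|y-B_Q(x)|\le(\kappa+2)h\}.
\]
The set on the right has at most $Cs_Q^dh^n$ sites. So a given scheme is realized
with probability at most
\[
\prod_{Q\in\mathcal H}\frac{\bigl(C_2(s_Q/\ell)^d\bigr)^{N_Q}}{N_Q!}.
\]
Let $C_3=\log C_1+eC_2$, where we take $C_1\ge1$. The \emph{score} of a scheme is
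\[
\sum_{Q\in\mathcal H}N_Q-\sum_{Q\in\mathcal M}\Bigl(C_3+\sqrt{\|B_Q-B_{Q^+}\|_Q/h}\Bigr).
\]
Let $X'$ be the supremum of zero and the scores of all realized schemes.

We bound $\E e^{X'}-1$ by the sum over all schemes of $e^{\text{score}}$ times the
probability above. The sum over $N_Q\ge N_0$ gives a factor of at most
$e^{eC_2}(s_Q/\ell)^{dN_0}$ for each $Q\in\mathcal H$. By \eqref{eq:net}, the sum over
the maps $B_Q$, taken from the smallest cubes upwards, gives a factor of at most
$C_1$ for each $Q\in\mathcal M$. By the choice of $C_3$,
\[
\E e^{X'}\le1+\sum_{\mathcal H,\mathcal M}\ \prod_{Q\in\mathcal H}(s_Q/\ell)^{dN_0}.
\]
The number $t$ of small cubes in $\mathcal T$ is at most
$\sum_{Q\in\mathcal H}\log_2(\ell/s_Q)$, so the product is at most $2^{-dN_0t}$.
For given $t$ there are at most $H^{\nu+t}$ pairs $(\mathcal H,\mathcal M)$. To see
this, list the $\nu+t$ cubes of $\mathcal T$ of side at most $\ell$ in
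breadth-first order. For each one, record which of its children lie in
$\mathcal T$, and whether it lies in $\mathcal H$, in
$\mathcal M\setminus\mathcal H$, or in neither. Thus $\E e^{X'}\le1+2H^\nu$, and
Jensen's inequality gives $\E X'\le C\nu$.

\emph{Step 2: the scheme of a surface.} Fix $\phi\in\Phi_L$, and put
\[
\beta_Q=b_Q\bone\{b_Q>\eps(s_Q)\},\qquad\Pi=\sum_Q\pi(\beta_Q/h).
\]
We mark all large cubes, and we go through the cubes of side at most $\ell$ in
order of increasing side. Let $D_Q$ be the maximum of $\beta_R+D_R$ over the
unmarked children $R$ of $Q$, with $D_Q=0$ if there are none. Mark a small cube
$Q$ if $\beta_Q+D_Q>h$. Then $D_Q\le h$ always. Moreover, $D_Q$ is the largest sum of
the $\beta_R$ along a descending chain of unmarked cubes that starts at a child of $Q$.

Each small marked cube thus heads a descending chain, otherwise unmarked, along
which $\sum\beta_R>h$ and therefore $\sum\pi(\beta_R/h)\ge1$. These chains are
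disjoint. So there are at most $2\nu+\Pi$ marked cubes.

Assign each $x\in\Lambda_L$ to the smallest marked cube $Q$ that contains it. This
cube has side at most $\ell$. Since $b_R\le\beta_R+\eps(s_R)$, telescoping gives
\[
|\phi(x)-A_Q(x)|\le\sum_{\{x\}\subseteq R\subsetneq Q}b_R\le D_Q+\kappa h\le(\kappa+1)h.
\]
In the same way, if $Q$ is small and marked and $Q^+$ is the next larger marked
cube containing it, then $\|A_Q-A_{Q^+}\|_Q\le\beta_Q+(\kappa+1)h$. This also holds
for large $Q$, where $Q^+=\hat Q$ and $b_Q\le\beta_Q+h$. For each marked $Q$ choose
$B_Q\in\mathcal A_Q$ with $\|B_Q-A_Q\|_Q\le h$. Then
\begin{equation}\label{eq:step}
\sqrt{\|B_Q-B_{Q^+}\|_Q/h}\le\sqrt{\beta_Q/h+\kappa+3}\le C+\pi(\beta_Q/h).
\end{equation}

Let $N_Q$ be the number of points $x$ assigned to $Q$ for which $(x,\phi(x))$ is
open. Let $\mathcal H$ consist of the marked cubes with $N_Q\ge N_0$, and let
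$\mathcal M$ consist of the marked cubes in the corresponding family
$\mathcal T$. As $\mathcal T$ is closed under taking parents, the two meanings of
$Q^+$ agree. This scheme is realized, so its score is at most $X'$. By
\eqref{eq:step},
\[
\sum_{Q\in\mathcal H}N_Q\le X'+C(2\nu+\Pi)+\Pi.
\]
The remaining marked cubes account for at most $N_0(2\nu+\Pi)$ points. Hence
\eqref{eq:count} holds with $X=X'+C\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We first replace $\bar\rho_k$ by a more regular sequence $r_k\ge\bar\rho_k$. Put
\[
r_k=\bar\rho_k\vee2^{-k(p+1)}\quad\text{if }q\le d,\qquad
2^{kp}r_k=(\tfrac23)^k+\sum_{j=1}^k(\tfrac23)^{k-j}\,2^{jp}\bar\rho_j\quad\text{if }q>d.
\]
Let $m_k,h_k,T_k$ be the values of \eqref{eq:m} and \eqref{eq:hT} at $r_k$. By
Lemma~\ref{lem:series} and \eqref{eq:Theta}, $\Sigma=\sum_kT_k$ is finite, and
$\Sigma\le C(1+\I(\xi))$ if $q>d$. In all cases
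\begin{equation}\label{eq:slow}
m_{k+1}\le\tfrac32m_k.
\end{equation}
For $q>d=2$ this holds because $2^{(k+1)p}r_{k+1}\ge\frac23\,2^{kp}r_k$ and $m_k\ge1$.

Let $k_0$ be the least $k\ge1$ with $2^k\ge\Sigma$. For $k\ge k_0$ we have
$r_kh_k^n=2^{-k}T_k\le1$. Let $\ell_k$ be the largest power of two with
$r_kh_k^n\ell_k^d\le1$, so that
\begin{equation}\label{eq:ell}
2^k\ell_k^{-d}\le2^dT_k.
\end{equation}
We claim that there are thresholds $\eps_k(s)\in[0,h_k]$ with
$\sum_{s<\ell_k}\eps_k(s)\le Ch_k$ such that, for all $\phi\in\Phi_L$,
\begin{equation}\label{eq:charge}
\sum_Q\sum_{k\ge k_0}2^k\,\pi(b_Q/h_k)\,\bone\{b_Q>\eps_k(s_Q)\}\le C\en_q(\phi).
\end{equation}
We abbreviate $b=b_Q$ and $s=s_Q$ in the inner sum.

\emph{Case $q<d$.} Let $\theta=(d-q)/(2q)$ and $\eps_k(s)=h_ks^{-\theta}$. Since
$2^k=h_k^q$ and $\pi(t)\le\sqrt t$, the inner sum is at most
\[
b^{1/2}\sum_{k:\,h_k<bs^\theta}h_k^{q-1/2}\le Cb^qs^{\theta q}
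=Cs^{-(d-q)/2}\,b^qs^{d-q}.
\]
The first part of Lemma~\ref{lem:affine} now gives \eqref{eq:charge}.

For $q\ge d$ put $I_k=2^k/h_k=(h_k/m_k)^{d-1}=(2^k/m_k)^{1-1/d}$. By
\eqref{eq:slow}, $I_{k+1}\ge(4/3)^{1/2}I_k$. Since $\pi(t)\le t$, it follows that
for every $y>0$,
\begin{equation}\label{eq:lac}
\sum_{k:\,I_k<y}2^k\pi(b/h_k)\le b\sum_{k:\,I_k<y}I_k\le Cby.
\end{equation}

\emph{Case $q=d$.} Let $\eps_k(s)=h_k/m_k$. The bound on $\sum_{s<\ell_k}\eps_k(s)$
holds because $\ell_k^d\le1/r_k\le2^{k(p+1)}$. If $b>\eps_k(s)$, then $I_k<b^{d-1}$.
By \eqref{eq:lac} the inner sum is at most $Cb^d$, and the second part of
Lemma~\ref{lem:affine} gives \eqref{eq:charge}.

\emph{Case $q>d$.} Let $\theta=(q-d)/(q-1)\in(0,1)$ and
\[
\eps_k(s)=h_k(s/h_k)^\theta\quad\text{for }s<h_k,\qquad
\eps_k(s)=I_ks^{2-d}\quad\text{for }s\ge h_k.
\]
The sum over $s<h_k$ is geometric. For $d\ge3$ so is the sum over $s\ge h_k$,
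whose terms are $h_k(h_k/s)^{d-2}$. For $d=2$ these terms equal $h_k/m_k$, and there
are at most $Cm_k$ of them below $\ell_k$, because
\[
(\ell_k/h_k)^2\le(r_kh_k^{n+2})^{-1}\le(2^{kp}r_k)^{-1}.
\]
So the thresholds are admissible. Suppose that $b>\eps_k(s)$. If $s\ge h_k$, then
$I_k<bs^{d-2}$. If $s<h_k$, then
\[
I_k\le h_k^{d-1}=h_k^{(1-\theta)(q-1)}<(bs^{-\theta})^{q-1}=b^{q-1}s^{d-q}.
\]
By \eqref{eq:lac} the inner sum is at most $C(b^2s^{d-2}+b^qs^{d-q})$. We apply
Lemma~\ref{lem:affine} with the exponents $2$ and $q$. Since $\phi$ is integer
valued, $\en_2(\phi)\le\en_q(\phi)$, and \eqref{eq:charge} follows.

To finish, fix $K>k_0$ and a power of two $L\ge\max_{k_0\le k<K}\ell_k$. We have
\[
\xi\wedge2^K\le2^{k_0}+\sum_{k_0\le k<K}2^k\bone\{\xi>2^k\}.
\]
For each $k$ apply Lemma~\ref{lem:count} with the open sites $\{\xi(x,y)>2^k\}$,
and call the resulting variable $X_k$. By \eqref{eq:charge} there is
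$J_0=J_0(d,n,q)$ such that, for the weights $\xi\wedge2^K$ and all $\phi\in\Phi_L$,
\[
S_L(\phi)-J_0\en_q(\phi)\le2^{k_0}L^d+\sum_{k_0\le k<K}2^kX_k.
\]
By \eqref{eq:ell} the right side has mean at most $C(1+\Sigma)L^d$. Letting
$L\to\infty$, we get $\gamma(\xi\wedge2^K)\le C(1+\Sigma)$. Since $\gamma$ is a
supremum over $L$, monotone convergence gives
$\gamma(\xi)=\sup_K\gamma(\xi\wedge2^K)\le C(1+\Sigma)$.
\end{proof}

\subsection{Proofs for Section \ref{sect:lower}}

Both parts use the following reduction. Suppose that $0\le r_k\le\rho_k$ for $k$
in a finite set, and let $\chi_k(x,y)$ be independent Bernoulli variables with
means $r_k$. Then
\[
\p\Bigl(\max_k2^k\chi_k>t\Bigr)\le\sum_{k:\,2^k>t}\rho_k\le\p(\xi>t),\qquad t\ge0.
\]
We may therefore assume that
\begin{equation}\label{eq:layers}
\xi(x,y)\ge\max_k2^k\chi_k(x,y)\ge\frac12\sum_k2^k\chi_k(x,y).
\end{equation}
In this subsection $m_k,h_k,T_k$ denote the values at $r_k$, and
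$\lfloor\cdot\rfloor$ acts on each coordinate.

\begin{proof}[Proof of Theorem \ref{thm:lower} (i)]
Choose $r_k\le\rho_k$ with $T_k=T_k(\rho_k)\wedge1$. Then $\sum_kT_k=\infty$ by
Lemma~\ref{lem:series}. We use the levels $K_0\le k\le K$, where $K_0$ is a large
constant. Put $a_k=2^{k/(2d)}$, and define $f_k$ on $\Z^d$ by
\[
f_k=\bone_{\{0\}}\quad\text{if }q<d,\qquad
f_k(x)=\Bigl(1-\frac{\log(1+|x|)}{\log(1+a_k)}\Bigr)_+\quad\text{if }q=d.
\]
Then $f_k(0)=1$, and $f_k(x)=0$ for $|x|\ge a_k$. Also $\en_q(f_k)\le Cm_k^{1-d}$, so
$h_k^q\en_q(f_k)\le C2^k$.

Call $(x,k)$ a \emph{candidate} if $\chi_k(x,y)=1$ for some $y$ with $|y|\le h_k$, and
in that case fix such a $y$. These events are independent. Their probabilities
lie between $c2^{-k}T_k$ and $C2^{-k}T_k$, because $r_kh_k^n=2^{-k}T_k\le1$. Keep a
candidate $(x,k)$ if $x$ is at distance more than $a_K+1$ from the complement of
$\Lambda_L$ and there is no other candidate $(x',j)$ with $j\ge k$ and
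$|x-x'|\le2a_j+1$. The second requirement fails with conditional probability at most
\[
C\sum_{j\ge K_0}2^{-j}a_j^d=C\sum_{j\ge K_0}2^{-j/2}\le\tfrac12.
\]

Let $u$ be the sum of the bumps $yf_k(\cdot-x)$ over the kept candidates, and let
$Y$ be the sum of $2^k$ over them. The supports of the bumps are disjoint and are
joined by no edge. Hence $\phi=\lfloor u\rfloor\in\Phi_L$ satisfies
\[
S_L(\phi)\ge Y,\qquad\en_q(\phi)\le C\bigl(\en_q(u)+L^d\bigr)\le C(Y+L^d).
\]
For a small constant $J=J_1$ this gives $G_L\ge Y/2-L^d$. Taking expectations and
letting $L\to\infty$, we find $\gamma\ge c\sum_{k=K_0}^KT_k-1$. Now let $K\to\infty$.
\end{proof}

For the second part we need the maximal function of the gradient. For a finitely
supported $v:\Z^d\to\R^n$ let
\[
\M v(x)=\max_{r=0,1,\dots}(2r+1)^{-d}\sum_{|z-x|\le r}\sum_{i=1}^d|\partial_iv(z)|.
\]
For each $x$ this is a seminorm in $v$. We use two standard facts:
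\begin{equation}\label{eq:max}
\sum_x\M v(x)^2\le C\en_2(v),\qquad
|v(x)-v(x')|\le C_4|x-x'|\bigl(\M v(x)+\M v(x')\bigr).
\end{equation}
The first is the Hardy--Littlewood inequality. The second is the lattice version
of the pointwise inequality in \cite{AF,Haj}. It follows by telescoping the
averages of $v$ over cubes of doubling size around $x$ and $x'$, and applying the
$\ell^1$ Poincar\'e inequality on each cube.

\begin{proof}[Proof of Theorem \ref{thm:lower} (ii)]
We choose three constants depending only on $d$ and $n$, in this order: a large
$\Gamma\ge1$, a small $\delta>0$, and an integer $K_0$ with $2^{1-K_0}\le\delta/2$.

\emph{Step 1: choice of levels.} Suppose first that
$\int_0^{2^{K_0}}\Theta(\psi(t))\,\dd t/t\ge1/2$. Since $\psi(t)\le t^{p-1}\E\xi$,
\eqref{eq:Theta} implies $\E\xi\ge c$, and the surface $\phi=0$ proves the claim.

Otherwise \eqref{eq:series} gives $\sum_{k\ge K_0}T_k(\rho_k)\ge c_1$, where $c_1$
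does not depend on $K_0$. We take $\delta\le c_1$. The sum has finitely many
nonzero terms, so by continuity we can choose $r_k\le\rho_k$ with
$\sum_{k\ge K_0}T_k=\delta$. Discard the levels with $T_k<2^{-k}$. This removes at most
$\delta/2$ from the sum. For each remaining level let $\ell_k$ be the smallest power
of two with $r_kh_k^n\ell_k^d\ge1$. Then
\[
2^{-d}T_k\le2^k\ell_k^{-d}\le T_k,\qquad\ell_k\le2\cdot4^{k/d}\le2U,
\]
because $\rho_k>0$ forces $2^k<U$. Among levels with the same $\ell_k$ keep only the
largest $k$. This costs at most a factor $2$ in $\sum_k2^k\ell_k^{-d}$. The levels
that are left have distinct $\ell_k$, and
\begin{equation}\label{eq:budget}
2^{-d-2}\delta\le\sum_k2^k\ell_k^{-d}\le\delta.
\end{equation}

\emph{Step 2: the bumps.} Put $\sigma_k=\Gamma h_k$, and note that
$(\ell_k/h_k)^d\ge(T_km_k^{d-1})^{-1}$.

For $d\ge3$ this is at least $1/\delta$, so $\sigma_k\le\ell_k/8$ for small $\delta$. We
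let $f_k(x)=(1-|x|/\sigma_k)_+$.

For $d=2$ put $v_k=2^{kp}r_k\le\delta$. For small $\delta$ we have
$(\ell_k/h_k)^2\ge(v_km_k^p)^{-1}\ge v_k^{-1/2}$, and hence
$\log(\ell_k/(8\sigma_k))\ge m_k/8\ge1$. We let
\[
f_k(x)=\frac{\log^+\bigl(\ell_k/(8(|x|\vee\sigma_k))\bigr)}{\log\bigl(\ell_k/(8\sigma_k)\bigr)},
\]
which satisfies $\en_2(f_k)\le C/m_k$.

In both cases $0\le f_k\le1$, $f_k(0)=1$, $f_k(x)=0$ for $|x|\ge\ell_k/8$, and
\begin{equation}\label{eq:bump}
h_k|\partial_if_k|\le C/\Gamma,\qquad h_k^2\,\en_2(f_k)\le C\Gamma^{d-2}2^k.
\end{equation}
We fix $\Gamma$ so that $\M(zf_k)\le1/(4C_4)$ everywhere whenever $|z|\le h_k$.

\emph{Step 3: stacking the bumps.} Let $\ell_*=\max_k\ell_k$. The \emph{cells} of level
$k$ are the $\nu_k=(\ell_*/\ell_k)^d$ dyadic cubes of side $\ell_k$ in $\Lambda_{\ell_*}$.
For a cell $Q$ let $Q^\circ$ be the concentric cube of half the side. We start
with $u=0$ and treat the levels in order of decreasing $\ell_k$.

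At level $k$, for each cell $Q$, consider the pairs $(x,z)\in Q^\circ\times\Z^n$ with
$|z|\le h_k$. Call $Q$ \emph{successful} if $\chi_k(x,\lfloor u(x)\rfloor+z)=1$ for some
such pair, and then choose $(x_Q,z_Q)$ uniformly among the pairs with this
property. Otherwise choose $(x_Q,z_Q)$ uniformly among all pairs. Call $Q$
\emph{used} if it is successful and contains no point $x_{Q'}$ of a cell $Q'$ of
larger side. Then add to $u$ the bumps $F_Q=z_Qf_k(\cdot-x_Q)$ of the used cells of
level $k$. Each $F_Q$ is supported in $Q$.

The field $\chi_k$ is independent of the earlier levels. By this and by symmetry,
the success indicators, the points $x_Q$ and the vectors $z_Q$ of all cells are
mutually independent, $x_Q$ is uniform on $Q^\circ$, and $\E z_Q=0$. A cell is
successful with probability at least $c_2=1-\exp(-2^{-d})$. The number of cells
of side larger than $\ell_k$ is at most $\nu_k\sum_{j\ge1}2^{-jd}\le\nu_k/3$. So the
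expected number of used cells of level $k$ is at least $\frac23c_2\nu_k$.

If $Q$ is used, no other bump of the same or a later level changes $u(x_Q)$.
Therefore the final function $u$ satisfies
\begin{equation}\label{eq:hit}
\chi_k(x_Q,\lfloor u(x_Q)\rfloor)=1\quad\text{for every used cell $Q$ of level $k$},
\end{equation}
and $|u|\le\sum_kh_k\le\sum_k\ell_k/8\le\ell_*$.

\emph{Step 4: truncation.} Call a used cell $Q$ \emph{good} if $\M u(x_Q)\le1/(2C_4)$.
Let $u^Q$ be the sum of $F_{Q'}$ over the used cells $Q'\ne Q$. By the choice of
$\Gamma$, a used cell that is not good has $\M u^Q(x_Q)>1/(4C_4)$.

Let $v$ be the sum of $F_{Q'}$ over all cells, used or not, and let $v^Q=v-F_Q$.
Whether a cell is used depends only on the success indicators and the points.
So $u^Q$ is the conditional expectation of $v^Q$ given these variables and the
vectors $z_{Q'}$ of the used cells. Likewise, $v^Q$ is the conditional expectation
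of $v$ given the variables of the cells other than $Q$. We apply Jensen's
inequality twice, and use in between that $x_Q$ is independent of $v^Q$:
\[
\E\,\M u^Q(x_Q)^2\le\E\,\M v^Q(x_Q)^2
=\frac1{|Q^\circ|}\sum_{x\in Q^\circ}\E\,\M v^Q(x)^2
\le\frac1{|Q^\circ|}\sum_{x\in Q^\circ}\E\,\M v(x)^2.
\]
The bumps in $v$ are independent and centered. Hence \eqref{eq:bump} and
\eqref{eq:budget} give
\[
\E\,\en_2(v)\le C\sum_j\nu_j2^j\le C\delta\ell_*^d.
\]
By \eqref{eq:max} and Chebyshev's inequality, the expected number of used cells of
level $k$ that are not good is at most $C\delta\nu_k$. For small $\delta$, the expected
number of good cells of level $k$ is therefore at least $\frac13c_2\nu_k$.

Consider the function that equals $u$ at the points $x_Q$ of the good cells and
vanishes outside $\{-\ell_*+1,\dots,2\ell_*-1\}^d$. It is $1$-Lipschitz on its domain,
by \eqref{eq:max} and because $|u|\le\ell_*$. Extend each coordinate to a
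$1$-Lipschitz function on $\Z^d$ by McShane's formula, and take integer parts. The
result is a surface $\phi$ in a translate of $\Phi_{3\ell_*}$, with
$|\partial_i\phi|\le1$. By \eqref{eq:layers}, \eqref{eq:hit} and \eqref{eq:budget},
\[
\E W_{3\ell_*}\ge\frac{c_2}6\sum_k2^k\nu_k\ge c\,\ell_*^d.
\]
Since $3\ell_*\le6U$, the claim follows from \eqref{eq:tile} for $W_L$.
\end{proof}

\subsection{Proofs for Section \ref{sect:lip}}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Note that $g(\lambda\xi)=\lambda g(\xi)$. If $\I(\xi/\lambda)\le1$, then
Theorem~\ref{thm:upper} with $q=d+1$ and \eqref{eq:GvsW} give $g(\xi/\lambda)\le C$.
Hence $g\le C\|\xi\|$.

If $\lambda<\|\xi\|$, then $\I(\xi/\lambda)>1$. Truncating the weights at $U$ restricts
the integral defining $\I$ to $(0,U)$. So $\I((\xi/\lambda)\wedge U)\ge1$ for large $U$,
and Theorem~\ref{thm:lower} (ii) gives $g\ge c\lambda$.
\end{proof}

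\begin{proof}[Proof of Theorem \ref{thm:critical}]
Constants may depend on the law of $\xi$ in this proof. By \eqref{eq:scaleI} and
\eqref{eq:Theta}, uniformly in $U\ge2$ and $\lambda>0$,
\[
\I\bigl((\xi\wedge U)/\lambda\bigr)\asymp\Theta(\lambda^{-p})\log U.
\]
Also $\Theta(\lambda_L^{-p})\log L\asymp1$. By \eqref{eq:Theta} there is a constant $A$
such that, for large $L$,
\[
\I\bigl((\xi\wedge L^d)/(A\lambda_L)\bigr)\le1\le\I\bigl(A(\xi\wedge L)/\lambda_L\bigr).
\]
A Lipschitz surface in $\Phi_L$ has $|\phi|\le L$. So the first inequality and
Theorem~\ref{thm:norm} give
\[
\E W_L\le L^dg(\xi\wedge L^d)+CL^{d+n}\,\E(\xi-L^d)_+\le CL^d\lambda_L+CL^d.
\]
For large $L$ we have $6AL/\lambda_L\le L$. So the second inequality and
Theorem~\ref{thm:lower} (ii) give $\E W_L(\xi\wedge L)\ge cL^d\lambda_L$.

For the almost sure bound let $L'=\lfloor L^{1/4}\rfloor$, so that
$\lambda_{L'}\asymp\lambda_L$. By superadditivity, $W_L/(L')^d$ dominates the sum of
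$\lfloor L/L'\rfloor^d\ge cL^{3/2}$ independent copies of $W_{L'}(\xi\wedge L')/(L')^d$.
These lie in $[0,L^{1/4}]$ and have mean at least $c\lambda_L$. Hoeffding's
inequality gives $\p(W_L<c'L^d\lambda_L)\le e^{-c'L}$ for some $c'>0$ and all large
$L$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anti}]
Consider the bijection of $\Z^{d+1}$ that sends $z$ to $(x,y)$, where
$x_i=z_i-z_{d+1}$ and $y=z_{d+1}$. If $y'-y\ge|x'-x|$, then $z'\ge z$. So an antichain
in $\{1,\dots,L\}^{d+1}$ is mapped to the graph of a $1$-Lipschitz function on a
subset of $\{|x|<L\}$, with values in $[1,L]$. This function extends to a Lipschitz
surface that vanishes for $|x|\ge2L$. Hence $\E V_L\le\E W_{4L}$.

Conversely, the injection $(x,y)\mapsto(2x_1,\dots,2x_d,\,y-2\sum_ix_i)$ sends the
graph of a Lipschitz surface to an antichain. Indeed, if $x'\ge x$ and $x'\ne x$, the
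last coordinate strictly decreases. For $\phi\in\Phi_L$ the image of the graph over
$\Lambda_L$ lies in a fixed cube of side $(2d+2)L$. Hence $\E W_L\le\E V_{(2d+2)L}$,
and Theorem~\ref{thm:norm} gives the result.
\end{proof}

\end{document}
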